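# Knotted wires without closed magnetic lines: on Problem 18 of the Scottish Book

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1935 Ulam asked whether a steady current in a closed knotted curve must have a knotted line of force. We show that, as posed, the answer is no. Every tame knot type contains a wire whose magnetic field has no closed line at all. The wire is smooth except at one point and Hölder continuous of every exponent below 1. We also show that the answer is yes for an open dense set of $C^1$ wires. Our counterexamples have logarithmically divergent length, and the existence of one of finite length remains open.

## 1. Introduction

A *wire* is an oriented simple closed curve $K=\gamma(S^1)\subset\mathbb R^3$. A unit current in $K$ generates the field

$$B_K(x)=\frac1{4\pi}\oint\frac{d\gamma\times(x-\gamma)}{|x-\gamma|^3},\qquad x\notin K.$$

This Riemann–Stieltjes integral exists if $\gamma$ is rectifiable, and also if $\gamma$ is Hölder continuous of exponent greater than $1/2$ (Young [9]). A *closed line* is a nonconstant periodic orbit of $B_K$ in $\mathbb R^3\setminus K$.

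Problem 18 of the Scottish Book [6] asks whether the field of a closed knotted curve has a knotted line of force. Ulam later asked, more broadly, whether the lines reflect the knottedness of the wire [8, §VII.7].

The best previous results are due to Enciso and Peralta-Salas [2]. They proved that every smooth knot can be $C^0$-approximated by an isotopic wire having a closed line of the same knot type. They also showed that the knot types of a wire and of one of its closed lines can be prescribed independently. Heuristic and numerical discussions appear in [4, 5]. To my knowledge, no counterexample was known, and no density result was known in the $C^1$ topology.

**Theorem A.** *Every smooth knot in $\mathbb R^3$ can be uniformly approximated by ambient isotopic wires $K$ such that:*

1. *$K$ is $C^\infty$ except at one point $p$.*
2. *$K$ has a parametrization with modulus of continuity $O(h\log^2(1/h))$. Its length outside the ball of radius $t$ about $p$ is $O(\log(1/t))$.*
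3. *$B_K$ has no closed line.*

For a smooth wire parametrized by arclength, define the *local writhe*

$$w(s)=\frac1{4\pi}\oint\frac{(\gamma'(s)\times\gamma'(t))\cdot(\gamma(s)-\gamma(t))}{|\gamma(s)-\gamma(t)|^3}\,dt .$$

Its relation to the magnetic potential near the wire is studied in [1].

**Theorem B.** *Let $K$ be a smooth wire whose local writhe never vanishes, and let $q\ge1$. Every thin tubular neighbourhood of $K$ contains a closed line that meets each normal disc transversally in exactly $q$ points. Such a line also exists for every wire sufficiently $C^1$-close to $K$. Moreover, smooth wires with nonvanishing local writhe are $C^1$-dense.*

For $q=1$ the line is isotopic to $K$. In general its genus is at least $q$ times that of $K$, by Schubert's inequality for satellites [7]. This gives the following.

**Corollary.** *An open dense set of $C^1$ wires have a closed line of their own knot type. A residual set of knotted $C^1$ wires have closed lines of infinitely many knot types.*

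**The idea of Theorem A.** The wire contains a planar spiral, asymptotic to $r=\mathrm{const}/\varphi$. The spiral acts as a very strong magnet whose flux passes through its centre. The dipole potential then increases along magnetic lines everywhere except very near the wire. Lines trapped near the wire drift along it and cannot close. The two local motions involved are the "slinky" and the "vortex" of [4].

**Limitation.** I do not settle whether every knotted wire of finite length, or every smooth one, has a knotted closed line. The mechanism used here needs infinite length. For a wire of finite length,

$$t^{-1}\int_{|x-p|<t}|B_K|\le C\oint\min\big(1,t^2|\gamma-p|^{-2}\big)\,ds\longrightarrow0\qquad(t\to0),$$

so no positive flux can pass through a point.

## 2. The field near a smooth arc

Let $K$ be piecewise smooth and let $x$ be near a compact arc in its smooth part. Write $\pi(x)=\gamma(s)$ for the nearest point, $y=x-\gamma(s)$ and $T=\gamma'(s)$. Along a magnetic line, $\dot s=B_K\cdot T/(1-y\cdot\gamma'')$.

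**Lemma 1.** *As $y\to0$,*

$$B_K=\frac{T\times y}{2\pi|y|^2}+O\Big(\log\frac1{|y|}\Big),\qquad B_K\cdot T=w(s)+O\Big(|y|\log\frac1{|y|}\Big).$$

*The estimates are uniform for wires converging piecewise smoothly to a wire.*

*Proof.* Only small $u$ matter in the integral over $\gamma(s+u)$. With $D=|x-\gamma(s+u)|$,

$$D^{-3}=(|y|^2+u^2)^{-3/2}\big(1+O(|y|+|u|)\big).$$

The Biot–Savart numerator is $T\times y+O(|y||u|+u^2)$, which gives the first formula. Its $T$-component is

$$(T\times\gamma'(s+u))\cdot y+(T\times\gamma'(s+u))\cdot(\gamma(s)-\gamma(s+u)).$$

The first term is $u\,(T\times\gamma'')\cdot y+O(|y|u^2)$. By parity it contributes $O(|y|\log(1/|y|))$. The second term is $O(|u|^3)$. Replacing $D$ by its value at $y=0$ in that term costs $C\int\min(1,|y|/|u|)\,du$ and produces $w(s)$. ∎

## 3. A spiral magnet

Use cylindrical coordinates $(r,\varphi,z)$ and put $R=|x|$. Our Lyapunov function is the dipole potential

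$$g=-z/R^3,\qquad R^3\nabla g=-e_z+3zx/R^2,\qquad R^{-3}\le|\nabla g|\le2R^{-3}.$$

For $0<\epsilon<1$ let $d\nu=\frac{17}8\epsilon^{-17/8}t^{-7/8}dt$ on $(0,\epsilon)$. Then $\int t^2d\nu=1$, and

$$\mu:=\int t\,d\nu=\frac{17}{9\epsilon}.$$

Define

$$m(r)=2\int\Big(\frac1r-\frac1{\sqrt{r^2+t^2}}\Big)d\nu,\qquad n=-m',\qquad b(r)=\int\frac{t\,d\nu}{(r^2+t^2)^{3/2}},\qquad \beta=\frac1{2\pi rn}.$$

As $\epsilon\to0$, we have $m\to r^{-3}$ and $b/\mu\to r^{-3}$ in $C^\infty_{\rm loc}(0,\infty)$. For fixed $\epsilon$, $rm(r)$ has a finite positive limit as $r\to0$.

**Lemma 2.** *With absolute constants,*

$$rn\asymp m\le r^{-3},\qquad |rn'|\le Cn,\qquad |rb'|\le3b,\qquad \int_0^r\varrho\, m(\varrho)\,d\varrho\le Cr^3(n+b).$$

*For $r\le1$ we also have $m\ge c/r$ and $n\le Cm^{1/8}b$.*

*Proof.* For each $t$, the integrands of $m$ and $rn$ are comparable to $r^{-1}\min(1,t/r)^2$. That of $r^2n'$ is bounded by a multiple of this. The integrand of $n+b$ is at least $cr^{-2}\min(1,t/r)$, and that of $\int_0^r\varrho m$ is at most $2\min(r,t)$. The displayed estimates follow, the bounds $m\le r^{-3}$ and $|rb'|\le 3b$ being immediate.

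For $r\ge\epsilon$ we get $m\asymp r^{-3}$ and $n/b\asymp\epsilon/r$. For $r\le\epsilon$ we get $m\asymp\epsilon^{-2}/r$ and $b\ge c\epsilon^{-17/8}r^{-15/8}$, so $n/b\le C(\epsilon/r)^{1/8}$. This proves the last two bounds. ∎

For a function $f$ on the plane $z=0$, put

$$\mathcal D[f](x)=\frac1{4\pi}\int\frac{z\,f(y)}{|x-y|^3}\,dy .$$

This is $\frac12\operatorname{sgn}z$ times the Poisson integral of $f$. By Ampère's magnetic shell formula, the planar current $\nabla f\times e_z$ has field $-\nabla\mathcal D[f]$ off the plane.

Let $X=-\nabla\mathcal D[m]$. For $z>0$, with $R_t=|x+te_z|$, we have $\mathcal D[m]=\int(R^{-1}-R_t^{-1})\,d\nu$.

**Lemma 3.** *For $z\ne0$,*

$$X\cdot\nabla g\ge\tfrac16\,b(R)\,|\nabla g|.\tag{1}$$

*For $0<|z|\le r$,*

$$X=\tfrac12n(r)\operatorname{sgn}(z)\,e_r-b(r)\,e_z+O\big((n+b)|z|/r\big).\tag{2}$$

*Proof.* By symmetry assume $z>0$. Then $X=A_1x-A_2e_z$, where

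$$A_1=\int(R^{-3}-R_t^{-3})\,d\nu,\qquad A_2=\int tR_t^{-3}\,d\nu .$$

Since $(R_t/R)^3\ge1+3zt/R^2$, we have $A_1\ge3zA_2/R^2$. Hence

$$R^3X\cdot\nabla g=2zA_1+A_2(1-3z^2/R^2)\ge A_2\ge2^{-3/2}b(R),$$

which proves (1). The main terms of (2) are the boundary values of $X$. The error bound follows from $|\nabla^2(R^{-1}-R_t^{-1})|\le CR^{-3}\min(1,t/R)$. ∎

Let $P$ be the spiral $\{z=0,\ \varphi=2\pi m(r)\}$, oriented inwards. Let $W$ be $P$ followed by the positive $z$-axis. Put

$$\sigma=m(r)-\frac{\varphi}{2\pi}\in\mathbb R/\mathbb Z,\qquad S(\sigma)=\tfrac12-\{\sigma\}=\sum_{j\ge1}\frac{\sin2\pi j\sigma}{\pi j}.$$

In the punctured plane, the current in $P$ is

$$(1+S'(\sigma))\,\nabla\sigma\times e_z=\nabla\big(m+S(\sigma)\big)\times e_z-\frac{e_r}{2\pi r}.$$

The last term and the current in the axis form an axisymmetric system, whose field is given by Ampère's law. Thus, for $z\neq0$,

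$$B_W=X+Y+\mathbf 1_{z>0}\frac{e_\varphi}{2\pi r},\qquad Y=-\nabla\mathcal D[S(\sigma)],\qquad |Y|\le\frac C{|z|}.\tag{3}$$

No further term arises at the origin. Cutting off at radius $\varrho$ produces boundary terms whose field at a fixed point is $O(\varrho^2m(\varrho)+\varrho)\to0$.

## 4. The wire

The wire $K=L\cup\Gamma\cup\Sigma$ consists of three consecutive arcs.

- $L$ is the segment from $0$ to $3e_z$.
- $\Gamma$ is a smooth embedded arc in $\{z>0,\ R\ge3\}$ that joins $L$ smoothly to $\Sigma$.
- $\Sigma$ is given, with $R$ decreasing from $3$ to $0$, by $\varphi=2\pi\tilde m(R)$ and $z=R^3k(R)$.

Here $\tilde m=m$ on $(0,1]$ and $\tilde m=R^{-3}$ on $[2,3]$, interpolated by a fixed cutoff. For a small $\rho>0$, the smooth function $k$ satisfies

$$k=0\text{ on }(0,6\rho],\qquad k'>0\text{ on }(6\rho,3],\qquad k=R/100\text{ on }[2,3].$$

Its restriction to $(0,1]$ can be as small as we wish in $C^3$.

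Write $g'$ for the derivative of $g$ along $K$. Since $g=-k(R)$ on $\Sigma$, we have $g'\ge0$ on $\Sigma$, with strict inequality for $R>6\rho$. Also $g'>0$ on $L$. We require:

**(∗)** *The critical points of $g|_\Gamma$ are nondegenerate and lie off the $z$-axis. Near each of them, $\Gamma$ is an arc of a round circle tangent to $e_\varphi$ at that point.*

**Knot type.** Each sphere of radius $R\le3$ meets $K$ in two points. Rotating the spheres with $R<1$ through the angle $-2\pi(m(R)-m(1))$ straightens the spiral by an ambient isotopy. So $K$ is tame, and the part of it in the ball $R\le3$ is unknotted.

Given a smooth knot, dilate it by a large factor and place a lowest point at $10e_z$. Replace its nearly straight part in the ball $R\le20$ by an unknotted arc of the form above. A small perturbation makes the critical points of $g|_\Gamma$ nondegenerate and moves them off the axis.

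Near a critical point, use local coordinates $(v,g)$ with $v\in\mathbb R^2$. The arc has the form $(v(t),g_0\pm t^2)$ with $v'(0)\ne0$. It stays embedded and unknotted under any change of $v$ that keeps $v'(0)\neq0$ and $v(t)\ne v(-t)$ for $t\ne0$. We may therefore replace its tip by an arc of a small circle in the plane spanned by $e_\varphi$ and $\nabla g$. This achieves (∗). Undoing the dilation gives the approximation in Theorem A.

**Regularity.** Near the origin, $r\asymp1/\varphi$ on $\Sigma$, which gives the length bound. With the parameter $t=1/\log\varphi$, the speed is $O(t^{-2})$ and $|\gamma(t)|=O(e^{-1/t})$. Use the first bound when $t\geq1/\log(1/h)$, and the second otherwise. This gives $|\gamma(t)-\gamma(t-h)|=O(h\log^2(1/h))$.

It remains to prove that $B=B_K$ has no closed line.

**Order of choices.** We fix $\Gamma$, then a large constant $M$, then a small $\rho$. Next we choose $k$ small on $(0,1]$, and finally a small $\epsilon$. In Sections 4, 5 and 7, the constants $C,c$ and those in $O(\cdot)$ depend only on $\Gamma$. The symbols $O_*$ and $o$ refer to $\epsilon\to0$ with the earlier choices fixed.

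We use two descriptions of $B$. The curves $K$ and $W$ agree for $R\le6\rho$ and are as close as we wish for $R\le1$. Their parts outside the unit ball give bounded fields near the origin. Hence

$$|B-B_W|\le C\qquad\text{for }R\le5\rho.\tag{4}$$

Next, let $K'$ be obtained from $K$ by replacing the part $r\le\rho$ of the spiral by a radial segment. It converges piecewise smoothly as $\epsilon\to0$. We claim that

$$B=\mu\nabla g+B_{K'}+Z,\qquad \nabla^jZ=O_*(R^{-3-j})\qquad\text{for }R\ge2\rho,\tag{5}$$

where $Z$ is independent of $k$ and is vertical on $z=0$.

Indeed, $B-B_{K'}=-\nabla\mathcal D[f]$, where $f$ is the winding number of the closed planar curve $K-K'$. It is supported in $r\le\rho$ and differs there from $m-m(\rho)$ by at most $1$. We have $\int_{\mathbb R^2}m=4\pi\mu$ and $m\le r^{-3}$, and $m$ is radial. Therefore

$$\int f=4\pi\mu+O_*(1),\qquad\int yf=O_*(1),\qquad\int|y|^2|f|=O_*(1).$$

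Taylor expansion of the kernel of $\mathcal D$ gives (5). The potential of $Z$ is odd in $z$, so $Z$ is vertical on the plane.

## 5. Near the spiral

Define a layer and a larger slab:

$$\mathcal L=\{0<r\le3\rho,\ |z|\le M/b(r)\},\qquad \mathcal S=\{0<r\le4\rho,\ |z|\le100M/b(r)\}.$$

By Lemma 2, on $\mathcal S$ we have

$$m\ge\frac c\rho,\qquad \beta\asymp\frac1m,\qquad\frac{|z|}r\le CMm^{-7/8},\qquad |z|(n+b)\le CMm^{1/8}.\tag{6}$$

**Proposition 4.** *If $M$ is large and then $\rho$ is small, the following hold.*

*(a) $B\cdot\nabla g>0$ on $\{R\le3\rho\}\setminus(\mathcal L\cup K)$.*

*(b) Magnetic lines cross both faces $z=\pm M/b(r)$ of $\mathcal L$ transversally downwards.*

*(c) No closed line is contained in $\mathcal S$.*

*Proof of (a).* The azimuthal term in (3) is orthogonal to $\nabla g$. So (1), (3) and (4) give

$$B\cdot\nabla g\ge\big(b(R)/6-C/|z|\big)|\nabla g| .$$

If $|z|\le r$, then $|z|b(R)\ge M/3$ outside $\mathcal L$. If $|z|\ge r$, then $|z|b(R)\ge cm(R)^{7/8}\ge M$.

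*Proof of (b).* Put $h=M/b$. On the faces, (2)–(4) and (6) give

$$B_z+|h'B_r|\le-b+C/h+C(n+b)h/r\le-b\,\big(1-C/M-CMm^{-3/4}\big)<0 .$$

*Proof of (c).* Let $\Lambda\subset\mathcal S$ be a closed line. We show that $\oint_\Lambda d\varphi$ is both positive and zero.

**Step 1: $\oint_\Lambda d\varphi>0$.** Let $\tau=e_\varphi-\beta(r)e_r$, so that $B\cdot\tau/r=\dot\varphi-\beta(r)\dot r/r$. It suffices to prove $B\cdot\tau>0$ on $\mathcal S\setminus K$. The positive $z$-axis contributes $(1+z/R)/(4\pi r)$ to $B_W\cdot\tau$. By (4) and (6), it is then enough to prove

$$|B_P\cdot\tau|\le\frac Cr\Big(\beta+\frac{|z|}r\log\frac r{|z|}+\beta|z|(n+b)\Big).\tag{7}$$

The left side vanishes when $z=0$, so let $z\ne0$. Rotate coordinates so that $x=(r,0,z)$. Write points of $P$ as $y=\varrho(\cos\theta,\sin\theta)$, and put $D=|x-y|$. Then

$$B_P\cdot e_r=\frac z{4\pi}\int_P\frac{dy_2}{D^3},\qquad B_P\cdot e_\varphi=-\frac z{4\pi}\int_P\frac{dy_1}{D^3}.$$

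Since $d(D^{-1})=D^{-3}(r\,dy_1-\varrho\,d\varrho)$, we obtain

$$B_P\cdot\tau=\frac z{4\pi}\Big(-\frac1{rR}+\int_P\frac{\varrho|d\varrho|/r-\beta(r)\,dy_2}{D^3}\Big).$$

We split the integral into three parts, using $|dy|\le C(1+m(\varrho))|d\varrho|$.

The part $\varrho\ge2r$ is $O(r^{-2})$, because $m(\varrho)\le m(r)$ there.

On $\varrho\le r/2$, integrate the $dy_2$ term by parts. This part is at most

$$Cr^{-2}+C\beta r^{-4}\int_0^r\varrho m\,d\varrho\le Cr^{-2}+C\beta(n+b)/r .$$

On $r/2\le\varrho\le2r$, we have $d\varrho=-\varrho\beta(\varrho)\,d\theta$. The numerator equals

$$\Big[\frac{\varrho\beta(\varrho)}r-\beta(r)\cos\theta+\beta(r)\beta(\varrho)\sin\theta\Big]\varrho\,d\theta .$$

The bracket is $O(\beta D/r)$, since $|(\varrho\beta)'|\le C\beta$. The length of this part of $P$ within distance $t$ of $(r,0,0)$ is at most $C(t+nt^2)$. A dyadic sum therefore gives

$$\int D^{-2}\varrho\,d\theta\le C/|z|+Cn\log(r/|z|).$$

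The three bounds together prove (7).

**Step 2: a local model.** Put

$$N=|\nabla\sigma|=n\sqrt{1+\beta^2},\qquad e=\nabla\sigma/N,\qquad\zeta=Nz,\qquad E=\sin^2\pi\sigma+\sinh^2\pi\zeta .$$

We claim that on $\mathcal S\cap\{E\ge1/2\}$,

$$B=\frac N{4E}\big(-\sinh(2\pi\zeta)\,e+\sin(2\pi\sigma)\,e_z\big)-b\,e_z+O(nm^{-1/2}).\tag{8}$$

By continuity we may assume $z\ne0$. Let $\bar x$ be the projection of $x$ to the plane, and let $\sigma_0$ be the linearization of $\sigma$ at $\bar x$. Put $Y_0=-\nabla\mathcal D[S(\sigma_0)]$. In the variable $v=N(y-\bar x)$,

$$|Y-Y_0|\le CN\int_{\mathbb R^2}\frac{|S(\sigma)-S(\sigma_0)|}{(|v|^2+\zeta^2)^{3/2}}\,dv .$$

For $|v|\le\sqrt m$ we have $|\sigma-\sigma_0|\le C|v|^2/m$. The numerator is always at most $1$. It equals $|\sigma-\sigma_0|$ unless $\sigma_0$ lies within that distance of an integer. We estimate three regions.

- The region $|v|\ge\sqrt m$ contributes $O(m^{-1/2})$.
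- For $1\le t\le\sqrt m$, the numerator has integral $O(t^4/m)$ over $|v|\le t$. So the region $1\le|v|\le\sqrt m$ contributes $O(m^{-1/2})$.
- Since $E\ge1/2$, either $|\zeta|\ge1/10$ or $\operatorname{dist}(\sigma(\bar x),\mathbb Z)\ge1/10$. In both cases the region $|v|\le1$ contributes $O(1/m)$.

Thus $Y=Y_0+O(nm^{-1/2})$. The Fourier series of $S$ gives

$$Y_0=N\sum_{j\ge1}\exp(-2\pi j|\zeta|)\big(-\operatorname{sgn}(z)\cos(2\pi j\sigma)\,e+\sin(2\pi j\sigma)\,e_z\big).$$

By (2) and (6), $X=-\frac12N\operatorname{sgn}(z)\,e-b\,e_z+O(nm^{-1/2})$. The remaining terms in (3) and (4) are $O(1/r)=O(n/m)$. Summing the geometric series, with $2E=\cosh2\pi\zeta-\cos2\pi\sigma$, proves (8).

**Step 3: $\oint_\Lambda d\varphi=0$.** Divide the field by $N^2$ and put $\kappa=b/N\ge cm^{-1/8}$. Where $E\ge1/2$, (8) and (6) give

$$\dot\sigma=-\frac{\sinh2\pi\zeta}{4E}+O(m^{-1/2}),\qquad \dot\zeta=\frac{\sin2\pi\sigma}{4E}-\kappa+O(m^{-1/2}),\qquad \dot m=O(1).$$

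So $Q=\log E-m^{-1/2}$ satisfies

$$\dot Q=-\pi\kappa\,\frac{\sinh2\pi\zeta}E+O(m^{-1/2}).$$

If $Q\ge0$, then $|\sinh\pi\zeta|\ge m^{-1/4}$, and hence $|\sinh2\pi\zeta|/E\ge2|\tanh\pi\zeta|\ge m^{-1/4}$. The main term then has size at least $cm^{-3/8}$, so $\dot Q\ne0$. Considering the maximum of $Q$ on $\Lambda$, we conclude that $Q<0$ on $\Lambda$.

Suppose that $\sigma=1/2$ at some point of $\Lambda$, and let $\delta=m^{-1/4}$ there. Then $Q<0$ forces $|\zeta|<\delta$. In the box $|\sigma-\frac12|\le\delta$, $|\zeta|\le\delta$ we have

$$\dot\sigma=O(\delta),\qquad\dot\zeta\le-c\delta^{1/2}.$$

So the line reaches $\zeta=-\delta$ within time $O(\delta^{1/2})$. In that time $\sigma$ changes by $O(\delta^{3/2})$ and $m$ by $O(\delta^{1/2})$. At that point $E\ge1+9\delta^2$, so $Q>0$, a contradiction.

Therefore $\sigma$ omits the value $1/2$ on $\Lambda$. Hence $\oint_\Lambda d\varphi=-2\pi\oint_\Lambda d\sigma=0$, contradicting Step 1. ∎

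## 6. Near a critical point

**Proposition 5.** *Let $q$ be a critical point of $g|_\Gamma$, and let $A>0$. For small $\epsilon$, no closed line lies within distance $A/\mu$ of $q$.*

*Proof.* Constants here may depend on everything except $\epsilon$ and the numbers $\delta,\theta$ introduced below.

**Normal form.** Let $\mathcal O$ be the circle in (∗). Let $y\in\mathbb R^2$ be Euclidean coordinates, centred on $\mathcal O$, in the half-planes through its axis. Let $s$ be the angle about that axis, measured from $q$, times the radius. The volume form is $j(y)\,dy\,ds$ with $j(0)=1$. The field $jB$ has the same orbits as $B$ and preserves $dy\,ds$.

Write $jB=jB_{\mathcal O}+\mu V$. By rotational symmetry, $jB_{\mathcal O}=(J\nabla\Psi(y),0)$, where $\Psi$ is the stream function of the circle and $J$ is rotation by $\pi/2$. Lemma 1 gives

$$\nabla\Psi=\frac y{2\pi|y|^2}+O\Big(\log\frac1{|y|}\Big).$$

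By (5), $V$ extends smoothly across the wire near $q$. Moreover $V=V^0+O_*(1/\mu)$ in $C^1$, where $V^0=j\nabla g$.

By (∗), the reflection $s\mapsto-s$ is a reflection in a plane through the $z$-axis, so it preserves $g$. Thus the nonzero vector $V^0(0)$ is normal to the wire, and $DV^0(0)$ is block diagonal for the splitting $(y,s)$. This matrix is traceless, and its $ss$ entry is $g''\ne0$.

Shift $s$ by $O_*(1/\mu)$ and rotate $y$ so that $V(0)=|V(0)|e_1$. Rescale lengths by $\eta=(2\pi\mu|V(0)|)^{-1}\to0$, and rescale time. Absorb $e_1$ and the traceless part of the $yy$ block into the stream function. The equations become

$$\dot y=J\nabla\psi(y)+\eta U,\qquad U=-\tfrac\lambda2y+f_1(y,s),\qquad \dot s=\eta\big(\lambda s+f_2(y,s)\big).\tag{9}$$

Here $\lambda\ne0$ is fixed, $f_i(0)=0$, and $Df_i\to0$ uniformly on bounded sets. On bounded sets we also have

$$\psi=\psi_0+o(1),\qquad\nabla\psi=\nabla\psi_0+o(1/|y|),\qquad \psi_0=\log|y|-y_2 .$$

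Away from $y=0$ the convergence holds in $C^2$, by interior estimates for the harmonic field $B_{\mathcal O}$.

The function $\psi_0$ has one critical point, a saddle at $y_*=(0,1)$ with value $-1$. Its level sets are $y_1^2=\exp(2\psi_0+2y_2)-y_2^2$. This equation shows that the bounded orbits of $J\nabla\psi_0$ fill the island

$$I=\{0<|y|\le1,\ \psi_0\le-1\},$$

and that $1-y_2\ge c|y-y_*|$ on $I$.

**Localization.** Suppose that, along a sequence $\epsilon\to0$, system (9) has closed orbits $\Lambda$ in a fixed bounded set. By continuous dependence, their $y$-projections lie within $o(1)$ of $I$. Since $\dot s=0$ at the extrema of $s$, we have $\max|s|=o(\max|y|)$. Also,

$$\dot\psi=\eta\,U\cdot\nabla\psi=\eta\Big(-\frac\lambda2(1-y_2)+o\big(1+|s|/|y|\big)\Big).\tag{10}$$

At a maximum of $\psi$ on $\Lambda$ we have $|y|\ge c\max|y|$, because $\psi=\log|y|+O(1)$. So (10) forces $y\to y_*$ at that point, and $\max\psi\to-1$. On the level $\psi=-2$, (10) has a fixed strict sign, so $\Lambda$ cannot meet that level. Hence $\psi>-2$ and $|y|\ge c$ on $\Lambda$.

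**The change of $\psi$.** By (9), $\dot\psi=-\eta\,U\cdot J\dot y$, so $|\dot\psi|\le C\eta|\dot y|$ on $\Lambda$. For each fixed $\delta>0$ and small $\epsilon$, (10) gives

$$-\operatorname{sgn}(\lambda)\,\dot\psi\ge c\eta|\dot y|\qquad\text{where }|y-y_*|\ge\delta,$$

with $c$ independent of $\delta$. We have $\oint|dy|>0$, because a scalar autonomous equation has no closed orbit. To contradict $\oint d\psi=0$, it is therefore enough to show that the region $|y-y_*|<\delta$ carries an arbitrarily small fraction of $\oint|dy|$.

The matrix $J\nabla^2\psi_0(y_*)$ is symmetric with eigenvalues $\pm1$. Let $v_\pm$ be the components of $\dot y$ in an orthonormal eigenbasis, and put

$$\Phi=|v_+|-|v_-|+\operatorname{sgn}(\lambda)|\dot s| .$$

Differentiating (9) gives

$$\ddot y=\big(J\nabla^2\psi_0(y)+o(1)\big)\dot y+o(\eta)\dot s,\qquad \ddot s=\eta(\lambda+o(1))\dot s+o(\eta)|\dot y| .$$

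Hence $\dot\Phi\ge|\dot y|/2$ almost everywhere while $y$ lies in a small fixed disc about $y_*$.

Given $\theta>0$, choose a logarithmic cutoff $\chi(y)\geq0$ supported in that disc, with $|y-y_*||\nabla\chi|\le\theta$ and $\chi=1$ on some disc $|y-y_*|\le\delta$. On the support of $\nabla\chi$ we have $|\Phi|\le C|y-y_*|$ for small $\epsilon$. Thus

$$0=\oint d(\chi\Phi)\ge\frac12\oint\chi\,|dy|-C\theta\oint|dy| .$$

The fraction in question is at most $2C\theta$, as required. ∎

## 7. Proof of Theorem A

Let $K_*=K\cap\{R\ge3\rho\}$ and let $C_*$ be the circle $\{z=0,\ r=3\rho\}$. Put $a(x)=R^3/\mu$, so that $a(x)b(R)\to1$ on compact sets away from the origin.

Let $\mathcal N(t)$ be the union of the closed balls of radius $t\,a(q)$ centred at points $q\in K_*\cup C_*$. Set

$$\mathcal A=\mathcal L\cup\mathcal N(2M),\qquad\mathcal A'=\mathcal L\cup\mathcal N(50M).$$

The rim $r=3\rho$ of $\mathcal L$ lies in the interior of $\mathcal N(2M)$. The *tube* $\mathcal T$ is the union of those balls of $\mathcal N(50M)$ that are centred on $K_*$.

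**Step 1: $g$ increases outside $\mathcal A$.** For $R\le3\rho$ this is Proposition 4(a). Let $x\notin\mathcal A\cup K$ have $R\ge2\rho$. Put $B^\circ=B-e_\varphi/(2\pi r)$ if $R\le4\rho$ and $x$ is within $a(x)$ of $L$. Put $B^\circ=B$ otherwise. We claim that

$$|B^\circ-\mu\nabla g|\le\tfrac12\mu|\nabla g|.\tag{11}$$

In the first case the left side is $O_*(1)$, by (5). For large $R$ it is $O_*(R^{-3})$. In the remaining cases $\operatorname{dist}(x,K)\ge a(x)$. Lemma 1 and (5) then bound the left side by $\mu/(2\pi R^3)+O_*(\log\mu)$. This proves (11), and so $\dot g=B^\circ\cdot\nabla g>0$.

**Step 2: drift in the tube.** For $x=\pi(x)+y\in\mathcal T$, Lemma 1 and (5) give

$$B\cdot T=\mu g'+\mu\,y\cdot(\nabla^2g\,T)+w+Z\cdot T+o(1).$$

The right side is evaluated at $\pi(x)$, and $w$ is the local writhe of $K'$. In particular, $B\cdot T=\mu g'+O_*(1)$. So, away from $\Sigma\cap\{R\le7\rho\}$, $\dot s$ has the strict sign of $g'$ except within $O_*(1/\mu)$ of the critical points on $\Gamma$.

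Along $\Sigma\cap\{R\le7\rho\}$ we have $g'\ge0$. Hence $B\cdot T\ge F-o(1)$, where

$$F=w+Z\cdot T-51MR^3|\nabla^2g\,T| .$$

First compute $F$ as if $k$ vanished on $(0,1]$. Then $Z\cdot T=0$, and the planar parts of $K'$ contribute nothing to $w$. The part of $L$ in the unit ball contributes $e_\varphi\cdot T/(4\pi r\sqrt{1+r^2})$. The part of $K'$ outside the unit ball contributes $O(1)$. Finally, $|\nabla^2g\,T|\le3\beta/r^4$ and $\beta\le Cr^3$. So $F\ge1/(8\pi r)$ for small $\rho$.

The terms arising inside the unit ball depend continuously on $k|_{(0,1]}\in C^3$, uniformly for small $\epsilon$. Thus, for our choice of $k$, we have $\dot s>0$ throughout the tube around $\Sigma$.

**Step 3: a height function on $\mathcal A'$.** Define $G=g\circ\pi$ on $\mathcal T$, and $G=0$ on the rest of $\mathcal A'$. The tube meets $\mathcal L$ and the balls around $C_*$ only along the planar part of $\Sigma$. So $G$ is continuous.

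By Step 2, $G$ is nondecreasing along lines in $\mathcal A'$, except where it is within $O_*(\mu^{-2})$ of one of finitely many critical values. Hence along any arc of a line in $\mathcal A'$, however long, the net change of $G$ is at least $-O_*(\mu^{-2})$.

Since $|\nabla g|\le2R^{-3}$, we also have

$$|g-G|\le5M/\mu\qquad\text{on }\mathcal N(2M).\tag{12}$$

**Step 4: every closed line $\Lambda$ lies in $\mathcal A'$.** By Step 1, $\Lambda$ meets $\mathcal A$. Call a component of $\Lambda\setminus\mathcal A$ an *excursion* if it is not contained in $\mathcal A'$. Consider an excursion from $x_0$ to $x_1$.

If $x_0\notin\mathcal N(2M)$, then Proposition 4(b) puts $x_0$ on the lower face of $\mathcal L$, where $g>0=G$. If $x_1\notin\mathcal N(2M)$, then $x_1$ is on the upper face, where $g<0=G$. Together with (12), this gives in all cases

$$G(x_1)-G(x_0)\ge g(x_1)-g(x_0)-10M/\mu .$$

Since $g$ increases along the excursion, it also follows that at least one endpoint lies in $\mathcal N(2M)$.

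The excursion therefore crosses a shell $2Ma(q)\le|x-q|\le50Ma(q)$ with $q\in K_*\cup C_*$. In this shell, (11) gives

$$\dot g\ge\tfrac13|\nabla g|\,\Big|\frac d{dt}|x-q|\Big| .$$

If $B^\circ\ne B$ somewhere in the shell, then $q$ is on the axis, and the azimuthal term affects neither side. It follows that $g(x_1)-g(x_0)\ge15M/\mu$. So $G$ gains at least $5M/\mu$ across the excursion.

Excursions have length bounded below, so there are finitely many. They alternate with arcs in $\mathcal A'$, on each of which $G$ loses at most $O_*(\mu^{-2})$. The total change of $G$ around $\Lambda$ is zero. So there are no excursions.

**Step 5: conclusion.** The tube is attached to the rest of $\mathcal A'$ only along the part of $\Sigma$ where $r=3\rho+o(1)$. Away from that part, each level set of $s$ in the tube separates $\mathcal A'$. A closed line in $\mathcal A'$ cannot meet such a level set if $\dot s$ has a fixed strict sign on it.

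By Step 2, $\Lambda$ therefore lies either in $\mathcal S$ or within $O_*(1/\mu)$ of a critical point on $\Gamma$. Propositions 4(c) and 5 exclude both cases. ∎

## 8. Proof of Theorem B

We use the following form of the Poincaré–Birkhoff theorem, which is contained in the planar case of [3].

> Let a smooth time-periodic Hamiltonian have compact support in $\mathbb R^2\setminus\{0\}$. Take two disjoint Jordan curves that are strictly star-shaped about $0$, and an integer $N$. Suppose that, in one period, all solutions starting on one curve make fewer than $N$ turns about $0$, and all solutions starting on the other make more than $N$. Then some solution starting between the curves closes up after that period with exactly $N$ turns.

Reflection reverses the sign of $w$, so assume $w>0$. Let $\ell$ be the length of $K$. Choose a smooth periodic positive orthonormal frame $(e_1,e_2,T)$. Use coordinates

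$$x=\gamma(s)+y_1e_1(s)+y_2e_2(s),\qquad y=\varrho(\cos\theta,\sin\theta).$$

By Lemma 1, as $\varrho\to0$,

$$\dot s=w(s)+o(1),\qquad\dot\theta=\frac{1+o(1)}{2\pi\varrho^2},\qquad|\dot y|\le\frac C\varrho.\tag{13}$$

**Lines stay near the wire.** Write the vector potential $\frac1{4\pi}\oint d\gamma/|x-\gamma|$ as a one-form $A=A_0\,ds+A_1\,dy_1+A_2\,dy_2$. With $D=|x-\gamma(s+u)|$ and $|u|\le\ell/2$,

$$A_0=\frac1{4\pi}\int\frac{\gamma'(s+u)\cdot\partial_sx}D\,du,\qquad A_i=\frac1{4\pi}\int\frac{\gamma'(s+u)\cdot e_i(s)}D\,du .$$

We have $D\asymp\varrho+|u|$ and $|\partial_sD|\le CD$. Hence $A_0\asymp\log(1/\varrho)$ and $\partial_sA_0=O(\log(1/\varrho))$.

For $i=1,2$, the numerator and its $s$-derivative are $O(|u|)$. Thus $\nabla_y\partial_sA_i=O(\log(1/\varrho))$. Subtract from $A$ the differential of the smooth function $\sum_iy_iA_i(s,0)$. This preserves the bounds on $A_0$ and gives $\partial_sA_i=O(\varrho\log(1/\varrho))$.

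The field lies in the kernel of $dA$, so along a line

$$\dot A_0=(\partial_sA_0)\,\dot s+\sum_i(\partial_sA_i)\,\dot y_i=O(A_0).$$

By (13) and Gronwall's inequality, a line starting at $s=0$ with small $\varrho$ exists for $0\le s\le q\ell$. Along it, $\log(1/\varrho)$ changes by at most a constant factor. By (13), its number of turns tends to infinity uniformly as the initial radius tends to zero.

**Closed lines.** Fix a small circle $\varrho=\mathrm{const}$ in the disc $s=0$. Choose $N$ coprime to $q$ and larger than the number of turns of every line starting on this circle. Then choose a smaller circle whose lines all make more than $N$ turns. For $0\le s\le q\ell$, the lines starting in the closed annulus between the circles stay in the interior of a compact shell $\varrho_1\le\varrho\le\varrho_2$.

On this shell, subtract an exact form so that $A=p\,d\theta-H\,ds$. Then $\partial_\varrho p=\varrho\,B\cdot T>0$. So $(s,\theta,p)$ are coordinates, and the lines solve

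$$\frac{d\theta}{ds}=\partial_pH,\qquad\frac{dp}{ds}=-\partial_\theta H .$$

Add a constant to make $p$ positive, and regard $(\sqrt{2p},\theta)$ as polar coordinates. The two circles become strictly star-shaped curves. Cut off $H$ away from the lines under consideration.

The Poincaré–Birkhoff theorem gives a $q\ell$-periodic solution with $N$ turns. Its least period in $\ell\mathbb Z$ is $q\ell$, because $\gcd(N,q)=1$. This is the required closed line.

The fields of wires converging to $K$ in $C^1$ converge smoothly on the shell, and they have vector potentials. The argument above uses only strict inequalities on compact sets. It therefore applies to all wires sufficiently $C^1$-close to $K$.

**Density.** Smooth wires are $C^1$-dense, so start with a smooth $\gamma$. For small $\delta>0$ and large $k\in(2\pi/\ell)\mathbb N$, put

$$\gamma_k(s)=\gamma(s)+\frac\delta k\big(\cos(ks)\,e_1+\sin(ks)\,e_2\big).$$

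This wire is within $\delta+O(1/k)$ of $\gamma$ in $C^1$.

The rescaled curves $u\mapsto k\gamma_k(s+u/k)$, $|u|\le k\ell/2$, are uniformly bi-Lipschitz and have uniformly bounded derivatives. Up to rigid motions preserving orientation, they converge smoothly on compact sets to the helix $(\delta\cos u,\delta\sin u,u)$, uniformly in $s$. Their writhe integrands are bounded by $C/(1+u^2)$.

Put $f(u)=(1-\cos u)/u^2$. By dominated convergence, the local writhe $w_k$ of $\gamma_k$ satisfies, uniformly in $s$,

$$\begin{aligned}4\pi\sqrt{1+\delta^2}\;\frac{w_k}k&\longrightarrow\int_{\mathbb R}\frac{\delta^2(2-2\cos u-u\sin u)}{\big(u^2+2\delta^2(1-\cos u)\big)^{3/2}}\,du\\&=2\Big[(1+2\delta^2f)^{-1/2}\Big]_0^\infty=2-\frac2{\sqrt{1+\delta^2}}>0 .\end{aligned}$$

So $w_k>0$ everywhere for large $k$. ∎
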